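\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}(\Omega)}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Brezis--Oswald theorem on arbitrary open sets]{The Brezis--Oswald theorem for mixed local and nonlocal operators on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
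We study positive solutions of the Dirichlet problem for
$$-\Delta_pu+(-\Delta)^s_pu=f(x,u)$$
on an arbitrary open set, when $f(x,t)/t^{p-1}$ decreases in $t$. The nonlinearity is only locally integrable in $x$, may change sign, and may be singular at $t=0$. We prove that there is at most one solution in $W^{1,p}_0$, and that the eigenvalue conditions of Brezis and Oswald characterize existence whenever $f$ satisfies a G\aa rding-type inequality with a positive margin. The same inequality with zero margin is necessary for a finite-energy solution. In the borderline case we characterize existence by supersolutions, and we show that the limits of $f(x,t)/t^{p-1}$ at $0$ and $\infty$ cannot decide it.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the operator of mixed order
\[
\LL u=\LL_{p,s}u:=-\Delta_pu+(-\Delta)^s_pu,\qquad 1<p<\infty,\quad 0<s<1,
\]
where $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$ and
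\[
(-\Delta)^s_pu(x):=2\,\mathrm{P.V.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+ps}}\,dy .
\]
Given a nonempty open set $\Omega\subseteq\R^n$, we ask when the problem
\begin{equation}\label{P}
\begin{cases}
\LL u=f(x,u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega
\end{cases}
\end{equation}
has a solution, and whether the solution is unique.

The model result is due to Brezis and Oswald \cite{BO} and concerns the Laplacian in a smooth bounded domain. Suppose that $f(x,\cdot)$ is continuous on $[0,\infty)$, $f(\cdot,t)$ is bounded, $f(x,t)\le C(1+t)$, and $f(x,t)/t$ strictly decreases from $a_0(x)$ to $a_\infty(x)$. Then there is at most one positive solution, and there is one exactly when $\lambda_1(-\Delta-a_0)<0<\lambda_1(-\Delta-a_\infty)$. This was extended to the $p$-Laplacian by D\'iaz and Sa\'a \cite{DS}, and to the fractional $p$-Laplacian by Iannizzotto and Mugnai \cite{IM}.

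Problem \eqref{P} was treated by Biagi, Mugnai and Vecchi \cite[Theorem 1.2]{BMV1}. There $\Omega$ is a bounded $C^1$ domain, $f$ is continuous up to $t=0$, the quotient $f(x,t)/t^{p-1}$ is strictly decreasing, and
\begin{equation}\label{old}
|f(x,t)|\le C(1+t^{p-1}),\qquad f(x,t)>0\ \text{ for }0<t<\rho .
\end{equation}
They obtain uniqueness and the sufficiency of the eigenvalue conditions for all $p$, and the full equivalence for $p=2$. The equivalence for all $p$ is in their note \cite{BMV2}; see \cite{Ga} for an anisotropic version. The sign condition in \eqref{old} stands in for a Hopf lemma, which was later proved in $C^{1,\alpha}$ domains \cite{AC}.

The uniqueness half is known in other settings. Mosconi \cite{Mo} treats local operators on connected open sets of finite measure, with $f$ bounded for bounded $t$. Nonnegative singular nonlinearities on bounded sets are considered by Durastanti and Oliva \cite{DO} for $\Delta_p$, and by Gouasmia \cite{Go} for mixed operators. For particular mixed equations with a Hardy potential, see \cite{ABLM,GKV}.

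Our aim is to find how far the whole theorem, existence included, remains true. We assume nothing on the open set $\Omega$: it may be irregular, disconnected or unbounded. Setting $g(x,t):=f(x,t)/t^{p-1}$, we work with the following conditions.
\begin{itemize}
\item[(H1)] $f:\Omega\times(0,\infty)\to\R$ is a Carath\'eodory function, and $f(\cdot,t)\in\Lloc$ for all $t>0$.
\item[(H2)] $g(x,\cdot)$ is nonincreasing for a.e.\ $x\in\Omega$.
\item[(H3)] $g(x,\cdot)$ is strictly decreasing for $x$ in a set of positive measure.
\end{itemize}
Let $\X$ be the closure of $C_0^\infty(\Omega)$ in $W^{1,p}(\R^n)$, and let $\X_c$ consist of its bounded elements with compact support in $\Omega$. We write $\X^+$ and $\X_c^+$ for the nonnegative elements, and put
\[
\Q(v):=\int_\Omega|\nabla v|^p\,dx+\iint_{\R^{2n}}\frac{|v(x)-v(y)|^p}{|x-y|^{n+ps}}\,dx\,dy,\qquad \|v\|^p:=\Q(v)+\|v\|_p^p .
\]
A \emph{weak solution} of \eqref{P} is a positive distributional solution $u\in\X$. It has \emph{finite energy} if moreover $f(\cdot,u)u\in L^1(\Omega)$; see Definition \ref{def:sol}.

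For a measurable $a:\Omega\to[-\infty,\infty]$ with $a^+$ or $a^-$ in $\Lloc$, set
\begin{equation}\label{lambda}
\begin{gathered}
\Q_a(v):=\Q(v)-\int_{\{v>0\}}a\,v^p\,dx,\\
\lambda_1(\LL-a):=\inf\{\Q_a(v):v\in\X_c^+,\ \|v\|_p=1\}.
\end{gathered}
\end{equation}
This applies to $a_0(x):=\lim_{t\to0^+}g(x,t)$ and $a_\infty(x):=\lim_{t\to\infty}g(x,t)$, because $a_\infty\le g(\cdot,1)\le a_0$. The Brezis--Oswald condition reads
\begin{equation}\label{BO}
\lambda_1(\LL-a_0)<0<\lambda_1(\LL-a_\infty).
\end{equation}

Some control on the size of $f$ is unavoidable, as one sees by taking $f=h(x)>0$ with $h\notin W^{-1,p'}(\Omega)$. We express it through the quantities
\[
N_w^\pm(v):=\int_{\{v>w\}}g^\pm(x,v)\,(v^p-w^p)\,dx\in[0,\infty],\qquad v,w\in\X^+ .
\]

\begin{definition}\label{def:G}
Let $\delta\ge0$. We say that $f$ satisfies $(G_\delta)$ if there are a function $w\in\X^+$ with $f^-(\cdot,(1+\delta)w)\,w\in L^1(\{w>0\})$, a compact set $K\subset\Omega$ and $C>0$ such that, for all $v\in\X^+$,
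\begin{equation}\label{G}
(1+\delta)N_w^+(v)+\delta\|v\|^p\le\Q(v)+N_w^-(v)+C\Big(1+\int_Kv^p\,dx\Big).
\end{equation}
We call $f$ \emph{subcritical} if $(G_\delta)$ holds for some $\delta>0$, \emph{supercritical} if $(G_0)$ fails, and \emph{critical} otherwise.
\end{definition}

\begin{remark}
For $w=0$ we have $N^\pm_w(v)=\int f^\pm(x,v)v\,dx$, and \eqref{G} is a G\aa rding inequality for $\LL-f$. A positive $w$ hides the values of $f$ below its graph, which makes room for strong singularities at $t=0$.
\end{remark}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^n$ be any nonempty open set, let $1<p<\infty$ and $0<s<1$, and assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[(1)] Problem \eqref{P} has at most one weak solution. If it has one, then
$\lambda_1(\LL-a_0)<0\le\lambda_1(\LL-a_\infty)$.
\item[(2)] If $f$ is subcritical, a weak solution exists if and only if \eqref{BO} holds, and then it has finite energy.
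\item[(3)] If $f$ is supercritical, there is no finite-energy solution.
\item[(4)] In all cases, a finite-energy solution exists if and only if $\lambda_1(\LL-a_0)<0$ and there is a finite-energy supersolution.
\end{itemize}
\end{theorem}

Without (H3) one still has a complete description; see Remark \ref{rem:nonstrict}. In view of (2) and (3), it is natural to ask whether \eqref{BO} also settles the critical case, where our criterion (4) is less explicit. It does not, and neither does any other condition on $a_0$ and $a_\infty$.

\begin{theorem}\label{thm:critical}
Let $\Omega$ be the unit ball, and let $n,p,s$ be arbitrary. There are two critical nonlinearities $f_1,f_2$ which satisfy {\rm(H1)--(H3)} and \eqref{BO} and have the same $a_0$ and the same $a_\infty$, such that \eqref{P} has a finite-energy solution for $f_1$ and no weak solution for $f_2$.
\end{theorem}

Subcriticality is easy to check in practice, as the next two results show.

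\begin{corollary}\label{cor:growth}
Assume {\rm(H1)--(H3)} and
\[
f(x,t)\le h(x)+(b(x)-\beta)\,t^{p-1},
\]
where $\beta>0$ and $h,b\ge0$. Suppose that, for some $\theta\in[0,1)$, some $C>0$ and some $\Sigma\subseteq\Omega$ of finite measure,
\[
\int_\Omega hv\,dx\le C\|v\|,\qquad \int_\Omega b\,v^p\,dx\le\theta\,\Q(v)+C\int_\Sigma v^p\,dx\qquad\text{for all }v\in\X^+ .
\]
Then \eqref{P} has a weak solution, necessarily unique, if and only if \eqref{BO} holds. If $|\Omega|<\infty$, one may take $\beta=0$.
\end{corollary}

In particular, on every open set of finite measure, \eqref{old} can be replaced by the one-sided bound $f(x,t)\le C(1+t^{p-1})$. For $p<n$ the corollary also admits $b\in L^{n/p}(\Omega)$, and $b=\lambda|x|^{-p}$ with $\lambda$ below the Hardy constant. The function $f_2$ of Theorem \ref{thm:critical} shows that it fails for $\theta=1$.

\begin{corollary}\label{cor:powers}
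Let $|\Omega|<\infty$, $\lambda\in\R$ and
\[
f(x,t)=\lambda t^{p-1}+\sum_{i=1}^\ell\sigma_i(x)\,t^{q_i-1},\qquad -\infty<q_i<p,
\]
where the $\sigma_i\in\Lloc$ are nonnegative and not all zero. Then \eqref{P} has a weak solution, necessarily unique, if and only if $\lambda<\lambda_1(\LL)$ and the following holds for each $i$:
\begin{itemize}
\item if $q_i>0$, then $\int_\Omega\sigma_iv^{q_i}\,dx\le C\|v\|^{q_i}$ for all $v\in\X^+$;
\item if $q_i\le0$, then $\int_\Omega\sigma_iw_i^{q_i}\,dx<\infty$ for some positive $w_i\in\X$.
\end{itemize}
\end{corollary}

Both conditions have appeared before. The first occurs in \cite{CV,SV} for sublinear $p$-Laplace equations, and in \cite{GU} for $\LL$ with a single power $0<q<1$. The second is the compatibility condition of Sun and Zhang \cite{SZ} for the Laplacian. Here they come from one theorem, together with \eqref{BO}.

We add a few words on the proofs, which use no regularity theory and no $L^\infty$ estimate. As in the works quoted above, uniqueness rests on Picone's inequality \cite{AH,BF}. The usual test functions need not be admissible here. We multiply them by a cut-off $\varphi/\max\{u,v\}$ built from the two functions being compared, an idea related to the null sequences of \cite{PT}. For existence we use an increasing sequence of approximate solutions, as is customary for singular problems \cite{BoOr}. Inequality \eqref{G} shows that this sequence can be unbounded only if a rescaling of it has a nonzero limit, and such a limit contradicts $\lambda_1(\LL-a_\infty)>0$. Solutions outside $W^{1,p}_0(\Omega)$ are not considered.

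The paper is arranged as follows. Section \ref{sec:prel} fixes the notation, and Section \ref{sec:smp} contains a strong maximum principle. Uniqueness is proved in Section \ref{sec:uniq}, and the necessary conditions in Section \ref{sec:eig}. Section \ref{sec:ex} treats existence and completes the proofs of Theorem \ref{thm:main} and its corollaries. Theorem \ref{thm:critical} is proved in Section \ref{sec:crit}.

\section{Notation and preliminary results}\label{sec:prel}

``Positive'' means positive a.e.\ in $\Omega$. Integrals without a domain are taken over $\Omega$ with respect to $dx$, and products such as $av^p$ or $g(x,v)v^p$ are zero where $v=0$. We write $J_p(\xi)=|\xi|^{p-2}\xi$ and $d\mu=|x-y|^{-n-ps}dx\,dy$, and
\[
\langle\LL u,\varphi\rangle:=\int J_p(\nabla u)\cdot\nabla\varphi+\iint_{\R^{2n}}J_p(u(x)-u(y))(\varphi(x)-\varphi(y))\,d\mu .
\]
From $\|v(\cdot+y)-v\|_p\le\min\{2\|v\|_p,|y|\,\|\nabla v\|_p\}$ one gets
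\begin{equation}\label{interp}
[v]:=\Big(\iint_{\R^{2n}}|v(x)-v(y)|^p\,d\mu\Big)^{1/p}\le C\|v\|_p^{1-s}\|\nabla v\|_p^s .
\end{equation}
Hence $\|\cdot\|$ is equivalent to the norm of $W^{1,p}$, and $\LL u\in\X'$ for $u\in\X$.

We use the following standard facts freely. The operations $\max$ and $\min$ are continuous on $\X$ and on $W^{1,p}(\R^n)$. A bounded sequence in $\X$ has a subsequence converging weakly, a.e.\ and in $L^p_{\rm loc}(\R^n)$. A bounded sequence in $\X$, or in an $L^r$ space with $1<r<\infty$, which converges a.e.\ also converges weakly.

For $F\in\Lloc$ we write $\LL u=F$ if $\langle\LL u,\varphi\rangle=\int F\varphi$ for all $\varphi\in C_0^\infty(\Omega)$. We write $\LL u\ge F$ if the corresponding inequality holds for $\varphi\ge0$. By mollification, these relations extend to $\varphi\in\X_c$ and $\varphi\in\X_c^+$, respectively.

\begin{definition}\label{def:sol}
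A positive function $u\in\X$ with $f(\cdot,u)\in\Lloc$ is a \emph{weak solution} of \eqref{P} if $\LL u=f(\cdot,u)$, and a \emph{supersolution} if $\LL u\ge f(\cdot,u)$. In either case, $u$ has \emph{finite energy} if $f(\cdot,u)u\in L^1(\Omega)$.
\end{definition}

Every $u\in\X^+$ has an \emph{approximating sequence}, by which we mean functions $\varphi_j\in\X_c^+$ with $\varphi_j\le u$ and $\varphi_j\to u$ in $\X$ and a.e. Indeed, take $\varphi_j=\min\{u,\phi_j^+\}$, where $\phi_j\in C_0^\infty(\Omega)$ tend to $u$ in $\X$ and a.e. By Fatou's lemma,
\begin{equation}\label{fatou}
\int a\,\varphi_j^r\to\int a\,u^r\qquad\text{for all measurable }a:\Omega\to[0,\infty]\text{ and }r>0 .
\end{equation}
Part (i) of the next lemma is in the spirit of \cite{BB}.

\begin{lemma}\label{lem:approx}
Let $u\in\X^+$ and let $\{\varphi_j\}$ be an approximating sequence for $u$.
\begin{itemize}
\item[(i)] If $\LL u=F$ and one of $F^\pm u$ is integrable, then $Fu\in L^1(\Omega)$ and $\Q(u)=\int Fu$.
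\item[(ii)] If $u\not\equiv0$, $a$ is as in \eqref{lambda}, and one of $a^\pm u^p$ is integrable, then $\lambda_1(\LL-a)\|u\|_p^p\le\Q_a(u)$.
\item[(iii)] Let $u$ be positive and $\chi_j:=\varphi_j/u$. If $z\in\X^+$, $z\le u$ and $r\ge1$, then $z\chi_j^r\in\X_c^+$ and $z\chi_j^r\to z$ in $\X$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii), use \eqref{fatou} to pass to the limit in $\langle\LL u,\varphi_j\rangle=\int F^+\varphi_j-\int F^-\varphi_j$ and in $\Q_a(\varphi_j)$.

For (iii), note that $0\le z\chi_j^r\le\varphi_j$. Replace $u$ by $u+\e$ in the denominator of $\chi_j$ and let $\e\to0$. Dominated convergence shows that $z\chi_j^r\in\X_c^+$, with
\[
\nabla(z\chi_j^r)=\chi_j^r\nabla z+r\chi_j^{r-1}\,\frac zu\,(\nabla\varphi_j-\chi_j\nabla u)\quad\text{in }\Omega .
\]
Since $0\le\chi_j\le1$ and $\chi_j\to1$ a.e.\ in $\Omega$, the right-hand side tends to $\nabla z$ in $L^p$.
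\end{proof}

By (ii), in the setting of \cite{BMV1} the eigenvalues in \eqref{BO} agree with those defined there. The next lemma follows the method of Boccardo and Murat \cite{BoMu}; see also \cite{GU}.

\begin{lemma}\label{lem:stab}
Let $\{u_k\}$ be bounded in $\X$, with $u_k\to u$ a.e. If $\LL u_k=F_k$ and $F_k\to F$ in $\Lloc$, then $\LL u=F$.
\end{lemma}

\begin{proof}
Let $T(t)=\max\{-1,\min\{t,1\}\}$ and $0\le\zeta\in C_0^\infty(\Omega)$. We test the equation with $\psi_k=\zeta\,T(u_k-u)$. These functions are bounded in $\X$ and in $L^\infty$, and tend to $0$ a.e.\ and in $L^p$. Hence $\int F_k\psi_k\to0$, and $[\psi_k]\to0$ by \eqref{interp}. The term containing $\nabla\zeta$ also tends to $0$. Since $\nabla T(u_k-u)\rightharpoonup0$ in $L^p$, we obtain
\[
\int_{\{|u_k-u|<1\}}\zeta\,\big(J_p(\nabla u_k)-J_p(\nabla u)\big)\cdot(\nabla u_k-\nabla u)\,dx\to0 .
\]
The integrand is nonnegative and $J_p$ is strictly monotone. So, along a diagonal subsequence, $\nabla u_k\to\nabla u$ a.e.\ in $\Omega$. Therefore $J_p(\nabla u_k)\rightharpoonup J_p(\nabla u)$ in $L^{p'}$. Likewise $J_p(u_k(x)-u_k(y))\rightharpoonup J_p(u(x)-u(y))$ in $L^{p'}(\mu)$, and we can pass to the limit in the equation.
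\end{proof}

We end with a consequence of (H2). Distinguishing the cases $t\le1$ and $t>1$, we find
\begin{equation}\label{gminus}
g^-(x,t)\le g^-(x,1)+g^-(x,t)\,t^r\qquad\text{for all }t>0,\ r\ge0 .
\end{equation}

\section{Strong maximum principle}\label{sec:smp}

The following result extends \cite[Theorem 3.1]{BMV1}. As there, the nonlocal term rules out a zero set, but we need no logarithmic estimate and hence no pointwise bound on the right-hand side.

\begin{theorem}\label{thm:smp}
Let $u\in\X^+$ satisfy $\LL u\ge F$, where $F\in\Lloc$ and $F\ge0$ a.e.\ on $\Omega\cap\{u=0\}$. Then either $u\equiv0$ or $u$ is positive.
\end{theorem}

\begin{proof}
Let $0\le\varphi\in C_0^\infty(\Omega)$ and $\eta_\e=(1-u/\e)^+$. We test with $\varphi\eta_\e$ and let $\e\to0$. On the right,
\[
\int F\varphi\eta_\e\to\int_{\{u=0\}}F\varphi\,dx\ge0 .
\]
The local term is at most $\int_{\{0<u<\e\}}|\nabla u|^{p-1}|\nabla\varphi|\,dx$, which tends to $0$. By symmetry, the nonlocal term equals
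\[
2\iint_{\{u(x)>u(y)\}}(u(x)-u(y))^{p-1}\Big[(\varphi(x)-\varphi(y))\eta_\e(x)+\varphi(y)\big(\eta_\e(x)-\eta_\e(y)\big)\Big]d\mu .
\]
On this set $u(x)>0$, so the first summand contributes $o(1)$ by dominated convergence. The second summand is nonpositive, and Fatou's lemma gives
\[
0\le-2\iint_{\{u(y)=0\}}u(x)^{p-1}\varphi(y)\,d\mu .
\]
Since $\varphi$ is arbitrary, either $u\equiv0$ or $|\Omega\cap\{u=0\}|=0$.
\end{proof}

\begin{remark}
Suppose that $f(x,\cdot)$ extends continuously to $t=0$. Then $f(x,0)\ge0$ by (H2), so every nontrivial nonnegative solution is positive. In the setting of \cite{BMV1}, Definition \ref{def:sol} thus gives the same solutions as the definition used there.
\end{remark}

\section{Uniqueness of weak solutions}\label{sec:uniq}

We recall the discrete Picone inequality \cite[Proposition 4.2]{BF}: for $a,b>0$ and $c,d\ge0$,
\[
P(a,b;c,d):=|c-d|^p-J_p(a-b)\Big(\frac{c^p}{a^{p-1}}-\frac{d^p}{b^{p-1}}\Big)\ge0,
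\]
with equality if and only if $ad=bc$. For $u$ positive and $z\ge0$, we set
\[
\RR_u(z):=\iint_{\Omega\times\Omega}P\big(u(x),u(y);z(x),z(y)\big)\,d\mu\in[0,\infty].
\]
Then $\RR_u(z)=0$ only if $z$ is a constant multiple of $u$ on all of $\Omega$. By Fatou's lemma, $\RR$ is lower semicontinuous under a.e.\ convergence of its arguments.

Let $u\in\X$ be positive, $z\in\X_c^+$ and $\e>0$. Then $z^p/(u+\e)^{p-1}\in\X_c^+$, and Young's inequality gives the local Picone inequality
$J_p(\nabla u)\cdot\nabla\big(z^p/(u+\e)^{p-1}\big)\le|\nabla z|^p$. Therefore
\begin{equation}\label{picone0}
\Big\langle\LL u,\frac{z^p}{(u+\e)^{p-1}}\Big\rangle\le\Q(z)-\RR_{u+\e}(z).
\end{equation}

We call $V$ \emph{admissible} for $u$ if $V^-$ and $Vu^{p-1}$ belong to $\Lloc$. By \eqref{gminus} with $r=p-1$, the function $g(\cdot,u)$ is admissible for every supersolution $u$.

\begin{lemma}\label{lem:picone}
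Let $u\in\X$ be positive, and let $\LL u\ge Vu^{p-1}$ with $V$ admissible for $u$. Then $V\in\Lloc$, and
\begin{align}
\Q_V(z)&\ge\RR_u(z)&&\text{for all }z\in\X_c^+,\label{picone1}\\
\int V^+z^p&\le\Q(z)+\int V^-z^p&&\text{for all }z\in\X^+.\label{picone2}
\end{align}
\end{lemma}

\begin{proof}
For $z\in\X_c^+$, inequality \eqref{picone0} gives
\[
\int V^+\Big(\frac u{u+\e}\Big)^{p-1}z^p+\RR_{u+\e}(z)\le\Q(z)+\int V^-z^p<\infty .
\]
Letting $\e\to0$, we get $V^+\in\Lloc$ and \eqref{picone1}. Then \eqref{picone2} follows from \eqref{fatou}.
\end{proof}

The main tool of this section is a comparison principle which needs no integrability of the potentials near $\partial\Omega$ or at infinity.

\begin{theorem}\label{thm:comp}
Let $u,v\in\X$ be positive, with $\LL u=Vu^{p-1}$ and $\LL v\ge Wv^{p-1}$, where $V$ and $W$ are admissible for $u$ and $v$, respectively. Assume that $V\le W$ a.e.\ on $\{u>v\}$. Then either $u\le v$, or $v=cu$ for some $c\in(0,1)$ and $V=W$ a.e.
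\end{theorem}

\begin{proof}
Let $M=\max\{u,v\}$ and $m=\min\{u,v\}$. Take an approximating sequence $\{\varphi_j\}$ for $M$, and set
\[
\chi_j:=\frac{\varphi_j}M,\qquad \rho_j:=(u^p-v^p)^+\chi_j^p=(u\chi_j)^p-(m\chi_j)^p=\varphi_j^p-(v\chi_j)^p .
\]
By Lemma \ref{lem:approx}(iii), the functions $u\chi_j^p$, $v\chi_j^p$, $v\chi_j$ and $m\chi_j$ belong to $\X_c^+$.

We test the equation for $u$ with $u\chi_j^p$, and we apply \eqref{picone1} with $z=m\chi_j$. This gives
\begin{equation}\label{c1}
\int V\rho_j\ge\langle\LL u,u\chi_j^p\rangle-\Q(m\chi_j)+\RR_u(m\chi_j).
\end{equation}
Next we test the inequality for $v$ with $\rho_j/(v+\e)^{p-1}\in\X_c^+$. By \eqref{picone0},
\[
\int W\Big(\frac v{v+\e}\Big)^{p-1}\rho_j\le\Q(\varphi_j)-\Big\langle\LL v,\frac{(v\chi_j)^p}{(v+\e)^{p-1}}\Big\rangle .
\]
Since $v\chi_j\le v$, the gradient of the last test function is bounded by $p|\nabla(v\chi_j)|+(p-1)|\nabla v|$. Hence this function tends weakly to $v\chi_j^p$ as $\e\to0$. As $W\in\Lloc$, we get
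\begin{equation}\label{c2}
\int W\rho_j\le\Q(\varphi_j)-\langle\LL v,v\chi_j^p\rangle .
\end{equation}
We subtract \eqref{c1} from \eqref{c2} and let $j\to\infty$. Because $(W-V)\rho_j\ge0$, Fatou's lemma and Lemma \ref{lem:approx}(iii) yield
\begin{equation}\label{c3}
\int(W-V)(u^p-v^p)^++\RR_u(m)\le\Q(M)+\Q(m)-\Q(u)-\Q(v).
\end{equation}

The right-hand side of \eqref{c3} is nonpositive. Indeed, the gradient terms cancel. Moreover, $M(x)-M(y)$ and $m(x)-m(y)$ lie between $u(x)-u(y)$ and $v(x)-v(y)$, and the two pairs have the same sum. So $[M]^p+[m]^p\le[u]^p+[v]^p$ by convexity.

Both terms on the left of \eqref{c3} therefore vanish, and $m=cu$ with $0<c\le1$. If $c=1$, then $u\le v$. If $c<1$, then $v=cu<u$ in $\Omega$, and so $V=W$ a.e.
\end{proof}

\begin{corollary}\label{cor:uniq}
Assume {\rm(H1)--(H2)} and let $u$ be a weak solution of \eqref{P}. Then the weak solutions are exactly the functions $cu$ with $c>0$ and $g(\cdot,cu)=g(\cdot,u)$ a.e. If {\rm(H3)} holds, then $u$ is the only weak solution, and it lies below every supersolution.
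\end{corollary}

\begin{proof}
If $v$ is a supersolution, Theorem \ref{thm:comp} applies with $V=g(\cdot,u)$ and $W=g(\cdot,v)$. Under (H3) its second alternative is impossible. If $v$ is a solution, we may also exchange $u$ and $v$, and we find $v=cu$ with $g(\cdot,cu)=g(\cdot,u)$. Conversely, every such multiple is a solution by homogeneity.
\end{proof}

\section{The eigenvalue conditions}\label{sec:eig}

In this section and the next, (H1) and (H2) are in force, while (H3) is used only where stated. We first record what $(G_\delta)$ says about $a_\infty$.

\begin{lemma}\label{lem:infty}
If $(G_\delta)$ holds, then for all $v\in\X^+$
\begin{equation}\label{Ginf}
(1+\delta)\int a_\infty^+v^p+\delta\|v\|^p\le\Q(v)+\int a_\infty^-v^p+C\int_Kv^p\,dx .
\end{equation}
In particular, $\delta\|v\|^p\le\Q_{a_\infty}(v)+C\int_Kv^p\,dx$ for all $v\in\X_c^+$.
\end{lemma}

\begin{proof}
Since $g\ge a_\infty$, for $t>0$ we have
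\[
t^{-p}N_w^+(tv)\ge\int a_\infty^+\,(v^p-t^{-p}w^p)^+,\qquad t^{-p}N_w^-(tv)\le\int a_\infty^-v^p .
\]
Apply \eqref{G} to $tv$, divide by $t^p$, and let $t\to\infty$.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $u$ be a weak solution of \eqref{P}, and let $V=g(\cdot,u)$.
\begin{itemize}
\item[(a)] $\lambda_1(\LL-a_0)\le0$, with equality if and only if $V=a_0$ a.e.
\item[(b)] $\lambda_1(\LL-a_\infty)\ge0$. If $f$ is subcritical, equality holds if and only if $V=a_\infty$ a.e.
\item[(c)] If $u$ has finite energy, then $(G_0)$ holds.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\{\varphi_j\}$ be an approximating sequence for $u$, and let $\chi_j=\varphi_j/u$. By Lemma \ref{lem:approx}(iii),
\[
\Q_V(\varphi_j)=\Q(\varphi_j)-\langle\LL u,u\chi_j^p\rangle\to0 .
\]
Together with \eqref{picone1}, this gives $\lambda_1(\LL-V)=0$, and hence the two ``if'' statements.

(a) By \eqref{fatou},
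\[
\Q_{a_0}(\varphi_j)=\Q_V(\varphi_j)-\int(a_0-V)\varphi_j^p\to-\int(a_0-V)u^p .
\]
The limit is negative unless $V=a_0$ a.e.

(b) For $z\in\X_c^+$, inequality \eqref{picone1} gives
\begin{equation}\label{n1}
\Q_{a_\infty}(z)\ge\RR_u(z)+\int(V-a_\infty)z^p\ge0 .
\end{equation}
Suppose that $f$ is subcritical and $\lambda_1(\LL-a_\infty)=0$. Take $z_k\in\X_c^+$ with $\|z_k\|_p=1$ and $\Q_{a_\infty}(z_k)\to0$. By Lemma \ref{lem:infty}, the sequence is bounded in $\X$. A subsequence converges a.e.\ and in $L^p(K)$ to some $z$, and the same lemma gives $C\int_Kz^p\,dx\ge\delta>0$. By \eqref{n1} and Fatou's lemma, $\RR_u(z)=0$ and $\int(V-a_\infty)z^p=0$. Thus $z$ is a positive multiple of $u$, and $V=a_\infty$ a.e.

(c) Take $w=u$ and let $v\in\X^+$. On $\{v>u\}$ we have $g(\cdot,v)\le V$. Hence, by \eqref{picone2},
\[
N_u^+(v)\le\int V^+v^p\le\Q(v)+\int V^-v^p\le\Q(v)+N_u^-(v)+\int f^-(x,u)u .\qedhere
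\]
\end{proof}

\section{Existence}\label{sec:ex}

Let $\Omega_k\Subset\Omega$ be an increasing sequence of open sets with union $\Omega$. For $t>0$ we define
\[
g_k(x,t):=\min\big\{g(x,t),\,(k-t)^+\one_{\Omega_k}(x)\big\}-\frac1k .
\]
These functions are nonincreasing in $t$, they converge to $g$, and they satisfy
\begin{equation}\label{gk}
g_k<g_{k+1}<g,\qquad g_k^+\le k\one_{\Omega_k},\qquad g^-\le g_k^-\le g^-+1 .
\end{equation}

\begin{lemma}\label{lem:uk}
Assume that $\lambda_1(\LL-a_0)<0$. For all large $k$ there is a positive $u_k\in\X$ such that, with $V_k:=g_k(\cdot,u_k)\in\Lloc$,
\begin{equation}\label{uk}
\LL u_k=V_ku_k^{p-1},\qquad V_ku_k^p\in L^1(\Omega),\qquad \Q(u_k)=\int V_ku_k^p .
\end{equation}
Moreover $u_k\le u_{k+1}$, and $u_k$ lies below every supersolution of \eqref{P}.
\end{lemma}

\begin{proof}
Put $\Phi_k(x,t)=\int_0^{t^+}g_k(x,\tau)\tau^{p-1}d\tau$. For $0<t\le\Lambda$ we have
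\begin{equation}\label{dom}
|g_k(x,t)|\le k+1+g^-(x,\Lambda),
\end{equation}
so $\Phi_k(x,\cdot)\in C^1(\R)$, with derivative zero at $t=0$. Consider
\[
E_k(v):=\frac1p\Q(v)-\int\Phi_k(x,v),\qquad v\in\X^+ .
\]
For $t\ge0$ we have $-\Phi_k(x,t)\ge t^p/(pk)-k^{p+1}\one_{\Omega_k}(x)$. Hence $E_k$ is coercive and, by Fatou's lemma, weakly lower semicontinuous. So it has a minimizer $u_k$, with $E_k(u_k)\le E_k(0)=0$. Since $\Phi_k(x,\cdot)$ decreases on $[k,\infty)$, we may replace $u_k$ by $\min\{u_k,k\}$ and assume that $u_k\le k$.

For $\varphi\in C_0^\infty(\Omega)$ and $\tau\in\R$,
\[
E_k(u_k)\le E_k\big((u_k+\tau\varphi)^+\big)\le\frac1p\Q(u_k+\tau\varphi)-\int\Phi_k(x,u_k+\tau\varphi),
\]
with equality at $\tau=0$. By \eqref{dom} we can differentiate at $\tau=0$, and we obtain $\LL u_k=\partial_t\Phi_k(\cdot,u_k)$.

To see that $u_k\not\equiv0$, choose $z\in\X_c^+$ with $\Q_{a_0}(z)<0$. By monotone convergence, after replacing $z$ by a small multiple, $\Q(z)<\int g(x,z)z^p$. By monotone convergence again, $\Q(z)<\int g_k(x,z)z^p$ for large $k$. Since $p\,\Phi_k(x,t)\ge g_k(x,t)t^p$, we get $E_k(z)<0$. Thus $u_k\not\equiv0$, and $u_k$ is positive by Theorem \ref{thm:smp}. As $V_k^+u_k^p$ is integrable, Lemma \ref{lem:approx}(i) completes the proof of \eqref{uk}.

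Finally, let $v$ be either $u_{k+1}$ or a supersolution, and let $W$ be $V_{k+1}$ or $g(\cdot,v)$ accordingly. By \eqref{gk}, $V_k<W$ on $\{u_k>v\}$. Theorem \ref{thm:comp} then gives $u_k\le v$.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose in addition that
\begin{equation}\label{bound}
\sup_k\Big(\|u_k\|^p+\int V_k^-u_k^p\Big)<\infty .
\end{equation}
Then $u:=\lim_k u_k$ is a finite-energy solution of \eqref{P}.
\end{lemma}

\begin{proof}
The function $u$ belongs to $\X$ and is positive, and $V_k\to V:=g(\cdot,u)$ a.e. By \eqref{uk} and \eqref{bound}, $\int|V_k|u_k^p\le C$. Hence $Vu^p\in L^1(\Omega)$. By \eqref{gminus} with $r=p$, it follows that $V^-\in\Lloc$. Since $V_k^-\le V^-+1$, inequality \eqref{picone2} shows that $\{V_k\}$ is bounded in $\Lloc$.

Let $K'\subset\Omega$ be compact and $\Lambda>1$. Then
\[
\int_{K'\cap\{u_k<1/\Lambda\}}|V_k|u_k^{p-1}dx\le C_{K'}\Lambda^{1-p},\qquad \int_{\{u_k>\Lambda\}}|V_k|u_k^{p-1}dx\le\frac C\Lambda .
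\]
Where $1/\Lambda\le u_k\le\Lambda$, we have
\[
|V_k|u_k^{p-1}\le\Lambda^{p-1}\big(g^+(\cdot,1/\Lambda)+g^-(\cdot,\Lambda)+1\big)\in L^1(K').
\]
So $\{V_ku_k^{p-1}\}$ is equi-integrable on $K'$, and by Vitali's theorem it converges to $f(\cdot,u)$ in $\Lloc$. We conclude by Lemma \ref{lem:stab}.
\end{proof}

It remains to establish \eqref{bound}. We do this in two situations.

\begin{proposition}\label{prop:super}
If $\lambda_1(\LL-a_0)<0$ and there is a finite-energy supersolution $\bar u$, then \eqref{P} has a finite-energy solution.
\end{proposition}

\begin{proof}
Since $u_k\le\bar u$, we have $V_k^-\le g^-(\cdot,\bar u)+1$, and so $\int V_k^-\bar u^p\le C$. By \eqref{uk} and \eqref{picone2},
\[
\Q(u_k)\le\int V_k^+\bar u^p\le\Q(\bar u)+C .
\]
As $u_k\le\bar u$, these estimates give \eqref{bound}.
\end{proof}

\begin{proposition}\label{prop:suff}
If $f$ is subcritical and \eqref{BO} holds, then \eqref{P} has a finite-energy solution.
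\end{proposition}

\begin{proof}
Let $\delta>0$, $w$ and $K$ be as in $(G_\delta)$, and put
\[
H:=g^-(\cdot,(1+\delta)w)\,w^p\in L^1(\Omega).
\]
The constants below do not depend on $k$.

\medskip\noindent\emph{Step 1.} We show that
\begin{equation}\label{apriori}
\|u_k\|^p+\int|V_k|u_k^p\le C\Big(1+\int_Ku_k^p\,dx\Big).
\end{equation}
The function $V_k^-w^p$ is at most $H+w^p$ on $\{u_k\le w\}$, and at most $V_k^-u_k^p$ elsewhere. It is therefore integrable. By \eqref{picone2}, $V_kw^p\in L^1(\Omega)$ and $\int V_kw^p\le\Q(w)$. Together with \eqref{uk}, this gives
\[
\Q(u_k)-\Q(w)\le\int V_k(u_k^p-w^p).
\]
On $\{u_k\le w\}$ the integrand is at most $H+w^p$. On $\{u_k>w\}$ we use $V_k\le g(\cdot,u_k)$. Note that $N_w^-(u_k)\le\int V_k^-u_k^p$ is finite, and hence so is $N_w^+(u_k)$, by \eqref{G}. We obtain
\begin{equation}\label{e1}
\Q(u_k)+N_w^-(u_k)\le N_w^+(u_k)+C .
\end{equation}
Inserting this in \eqref{G}, we find
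\[
\delta\big(N_w^+(u_k)+\|u_k\|^p\big)\le C\Big(1+\int_Ku_k^p\,dx\Big).
\]
By \eqref{e1}, $N_w^-(u_k)$ obeys a bound of the same form. Distinguishing the cases $u_k\le(1+\delta)w$ and $u_k>(1+\delta)w$, we also have
\[
V_k^-u_k^p\le u_k^p+(1+\delta)^pH+\Big(1+\frac1\delta\Big)g^-(x,u_k)(u_k^p-w^p)^+ .
\]
This bounds $\int V_k^-u_k^p$. Since $\int V_k^+u_k^p=\Q(u_k)+\int V_k^-u_k^p$, estimate \eqref{apriori} follows.

\medskip\noindent\emph{Step 2.} By \eqref{apriori} and Lemma \ref{lem:limit}, it suffices to prove that $t_k:=\|u_k\|$ is bounded. Suppose that $t_k\to\infty$ along a subsequence, and put $v_k:=u_k/t_k$. We may assume that $v_k\to v$ weakly in $\X$, a.e.\ and in $L^p(K)$. By homogeneity and \eqref{apriori},
\begin{equation}\label{e2}
\LL v_k=V_kv_k^{p-1},\qquad\int|V_k|v_k^p\le C,\qquad v\not\equiv0 .
\end{equation}
On $\{v>0\}$ we have $u_k\to\infty$, and so $V_k\le g(\cdot,u_k)\to a_\infty$. Fatou's lemma gives $a_\infty^-v^p\in L^1(\Omega)$, and then \eqref{Ginf} gives $a_\infty v^p\in L^1(\Omega)$. We claim that
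\begin{equation}\label{claim}
\Q(v)\le\int a_\infty v^p .
\end{equation}
By Lemma \ref{lem:approx}(ii), this contradicts $\lambda_1(\LL-a_\infty)>0$.

\medskip\noindent\emph{Step 3.} To prove \eqref{claim}, fix $\e>0$ and $\varphi\in\X_c^+$, and set
\[
\psi_k:=\min\{(v_k-\e)^+,\varphi\},\qquad\psi:=\min\{(v-\e)^+,\varphi\}.
\]
We test \eqref{e2} with $\psi_k$ and study the three resulting terms.

The functions $\psi_k$ are bounded in $\X$ and converge to $\psi$ in $L^p$, so $[\psi_k-\psi]\to0$ by \eqref{interp}. Since $J_p(v_k(x)-v_k(y))$ converges weakly in $L^{p'}(\mu)$, the nonlocal term tends to
\[
I(\psi):=\iint_{\R^{2n}}J_p(v(x)-v(y))(\psi(x)-\psi(y))\,d\mu .
\]

Let $D_k=\{\e<v_k<\varphi+\e\}$ and $D=\{\e<v<\varphi+\e\}$. The local term equals
\[
\int_{D_k}|\nabla v_k|^p\,dx+\int_{\{v_k\ge\varphi+\e\}}J_p(\nabla v_k)\cdot\nabla\varphi\,dx .
\]
We have $\one_{D\cap D_k}\to\one_D$ a.e., and hence $\one_{D\cap D_k}\nabla v_k\rightharpoonup\one_D\nabla v$ in $L^p$. Using also $\|\nabla v_k\|_p\le1$, we see that the lower limit of the local term is at least
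\[
\int_D|\nabla v|^p\,dx-\|\nabla\varphi\|_{L^p(\{v\ge\varphi+\e\})} .
\]

The right-hand side is $\int V_kv_k^{p-1}\psi_k$. Take $\Lambda>\e$ with $|\{v=\Lambda\}|=0$. By \eqref{e2}, the set $\{v_k>\Lambda\}$ contributes at most $C\|\varphi\|_\infty/\Lambda$. Where $\psi_k>0$ we have $u_k>\e t_k$, and $\e t_k\ge1$ for large $k$. So on $\{v_k\le\Lambda\}$ the integrand is at most $g^+(\cdot,1)\Lambda^{p-1}\psi_k\le g^+(\cdot,1)\Lambda^{p-1}\varphi\in L^1(\Omega)$. By Fatou's lemma,
\[
\limsup_{k\to\infty}\int V_kv_k^{p-1}\psi_k\le\int_{\{v<\Lambda\}}a_\infty v^{p-1}\psi\,dx+\frac{C\|\varphi\|_\infty}\Lambda .
\]
We let $\Lambda\to\infty$, using $\psi\le v$ and $a_\infty v^p\in L^1(\Omega)$. Altogether,
\[
\int_D|\nabla v|^p\,dx-\|\nabla\varphi\|_{L^p(\{v\ge\varphi+\e\})}+I(\psi)\le\int a_\infty v^{p-1}\psi .
\]

Now let $\varphi$ run through an approximating sequence for $v$. Then $\one_D\to\one_{\{v>\e\}}$ and $\one_{\{v\ge\varphi+\e\}}\to0$ a.e. Also $\nabla\varphi\to\nabla v$ in $L^p$ and $\psi\to(v-\e)^+$ in $\X$. In the limit,
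\[
\langle\LL v,(v-\e)^+\rangle\le\int a_\infty v^{p-1}(v-\e)^+ .
\]
Letting $\e\to0$ gives \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (H3), if $u$ is a weak solution, then $a_\infty<g(\cdot,u)<a_0$ on a set of positive measure. Thus (1) follows from Corollary \ref{cor:uniq} and Proposition \ref{prop:nec}(a),(b). Assertion (2) follows from (1), Proposition \ref{prop:nec}(b) and Proposition \ref{prop:suff}. Assertion (3) is Proposition \ref{prop:nec}(c). Assertion (4) follows from (1) and Proposition \ref{prop:super}.
\end{proof}

\begin{remark}\label{rem:nonstrict}
Assume only (H1)--(H2), and let $f$ be subcritical. Then \eqref{BO} is still sufficient for existence, by Proposition \ref{prop:suff}. If \eqref{BO} fails, Proposition \ref{prop:nec} shows that the weak solutions, if any, are the positive solutions $u\in\X$ of $\LL u=au^{p-1}$ with $g(\cdot,u)=a$ a.e., where $a=a_0$ or $a=a_\infty$. In all cases the solution set is described by Corollary \ref{cor:uniq}. For local operators and bounded data, the latter description is due to Mosconi \cite{Mo}.
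\end{remark}

The corollaries stated in the Introduction rest on the following test.

\begin{lemma}\label{lem:test}
Let $\beta>0$, $\theta\in[0,1)$, let $\Sigma\subseteq\Omega$ have finite measure, and let $w\in\X^+$ satisfy $f^-(\cdot,2w)w\in L^1(\{w>0\})$. Suppose that, for all $v\in\X^+$,
\[
\int_{\{v>w\}}(g(x,v)+\beta)^+v^p\,dx\le\theta\big(\Q(v)+\beta\|v\|_p^p\big)+C\Big(1+\int_\Sigma v^p\,dx\Big).
\]
Then $f$ is subcritical.
\end{lemma}

\begin{proof}
Fix $\delta_0\in(0,1]$ with $(1+\delta_0)\theta<1$, and put $\gamma:=(1-(1+\delta_0)\theta)\min\{1,\beta\}$. We multiply the pointwise inequality
\[
(1+\delta_0)g^++\beta\le(1+\delta_0)(g+\beta)^++g^-
\]
by $(v^p-w^p)^+$ and integrate. Since $\int(v^p-w^p)^+\ge\|v\|_p^p-\|w\|_p^p$, we get
\[
(1+\delta_0)N_w^+(v)+\gamma\|v\|^p\le\Q(v)+N_w^-(v)+C'\Big(1+\int_\Sigma v^p\,dx\Big).
\]
The space $\X$ embeds in $L^r$ for some $r>p$. So, if $K\subseteq\Sigma$ is compact and $|\Sigma\setminus K|$ is small, H\"older's inequality gives $C'\int_{\Sigma\setminus K}v^p\,dx\le\frac\gamma2\|v\|^p$. Thus $(G_\delta)$ holds with $\delta=\min\{\delta_0,\gamma/2\}$.
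\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
We have $(g(x,v)+\beta)^+v^p\le hv+bv^p$, and $\int hv\le\eta\|v\|^p+C_\eta$ for every $\eta>0$. So Lemma \ref{lem:test} applies with $w=0$ and a slightly larger $\theta$, and Theorem \ref{thm:main} gives the result. If $|\Omega|<\infty$ and $\beta=0$, replace $(b,\beta,\Sigma)$ by $(b+1,1,\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
Conditions (H1)--(H3) hold. Moreover $a_\infty=\lambda$, and $a_0=+\infty$ on a set of positive measure. So \eqref{BO} reduces to $\lambda<\lambda_1(\LL)$.

Assume the conditions on the $\sigma_i$, and let $w$ be the sum of the $w_i$ with $q_i\le0$ (with $w=0$ if there are none). Then
\[
\int_{\{v>w\}}(g(x,v)+1)^+v^p\,dx\le(|\lambda|+1)\|v\|_p^p+C\sum_{q_i>0}\|v\|^{q_i}+\sum_{q_i\le0}\int\sigma_iw_i^{q_i}.
\]
Since $q_i<p$ and $f^-\le|\lambda|t^{p-1}$, Lemma \ref{lem:test} applies with $\beta=1$ and $\Sigma=\Omega$. Hence $f$ is subcritical, and a solution exists if and only if $\lambda<\lambda_1(\LL)$.

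It remains to show that the conditions on the $\sigma_i$ are necessary. Let $u$ be a weak solution. By Lemma \ref{lem:approx}(i) it has finite energy, so $\sigma_iu^{q_i}\in L^1(\Omega)$ for all $i$. If $q_i\le0$, we take $w_i=u$. If $q_i>0$, inequality \eqref{picone2} gives $\int\sigma_iu^{q_i-p}v^p\le C\|v\|^p$, and therefore
\[
\int\sigma_iv^{q_i}\le\Big(\int\sigma_iu^{q_i-p}v^p\Big)^{q_i/p}\Big(\int\sigma_iu^{q_i}\Big)^{1-q_i/p}\le C\|v\|^{q_i}.\qedhere
\]
\end{proof}

\section{The critical case}\label{sec:crit}

Here $\Omega$ is the unit ball, $d(x)=1-|x|$ and $b:=\big(\frac{p-1}p\big)^pd^{-p}$. We use Hardy's inequality for convex domains \cite{MMP}, namely $\int b|v|^p\le\int|\nabla v|^p$ for $v\in\X$. The interaction between $\Omega$ and its complement gives $[v]^p\ge c\|v\|_p^p$ for some $c>0$. Hence, for every measurable $\omega:\Omega\to[0,1]$,
\begin{equation}\label{hardy}
\Q_{\omega b}(v)\ge c\|v\|_p^p+\int(1-\omega)\,b\,v^p\qquad\text{for all }v\in\X^+ .
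\end{equation}

We also need the following fact: for all $r,\eta>0$ there is $\phi\in\X_c^+$ with
\begin{equation}\label{bump}
\operatorname{supp}\phi\subset\{d<r\},\qquad\int b\,\phi^p=1,\qquad\Q(\phi)\le1+\eta .
\end{equation}
Indeed, the constant in the one-dimensional Hardy inequality is optimal. So there is a Lipschitz function $\xi\ge0$, with compact support in $(0,\infty)$, such that
\[
\int_0^\infty|\xi'|^p\,dt<(1+\eta)\Big(\frac{p-1}p\Big)^p\int_0^\infty\frac{\xi^p}{t^p}\,dt .
\]
Let $\phi$ be the multiple of $\xi(d/\tau)$ with $\int b\phi^p=1$. As $\tau\to0$, polar coordinates show that $\int|\nabla\phi|^p$ has a limit less than $1+\eta$. Also $\|\phi\|_p\to0$, and so $[\phi]\to0$ by \eqref{interp}. Thus \eqref{bump} holds for small $\tau$.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
We shall take
\[
f_1=1+\omega b\,t^{p-1},\qquad f_2=h+\omega b\,t^{p-1},
\]
with suitable $\omega:\Omega\to[0,1]$ and a locally bounded $h\ge1$. Such functions satisfy (H1)--(H3). Both have $a_0=+\infty$ and $a_\infty=\omega b$, so \eqref{BO} holds by \eqref{hardy}.

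\medskip\noindent\emph{Step 1.} If $\omega\ge0$ and $\sup\omega<1$, Corollary \ref{cor:growth} gives a unique weak solution $U_\omega$ of $\LL u=1+\omega bu^{p-1}$. By Lemma \ref{lem:approx}(i),
\begin{equation}\label{energy}
\Q(U_\omega)=\int\big(U_\omega+\omega b\,U_\omega^p\big).
\end{equation}
By Corollary \ref{cor:uniq}, $U_\omega$ increases with $\omega$, and hence so does $\Q(U_\omega)$.

Let $\kappa>0$ satisfy $\sup\omega+\kappa<1$, and put $\omega^r=\omega+\kappa\one_{\{d\le r\}}$. We claim that
\begin{equation}\label{cont}
\Q(U_{\omega^r})\to\Q(U_\omega)\qquad\text{as }r\to0 .
\end{equation}
The functions $U_{\omega^r}$ are bounded in $\X$, lie between $U_\omega$ and $U_{\omega+\kappa}$, and decrease as $r\downarrow0$. By Lemma \ref{lem:stab} and uniqueness, their limit is $U_\omega$. Then \eqref{cont} follows from \eqref{energy} by dominated convergence.

\medskip\noindent\emph{Step 2: the weight $\omega$.} Let $\e_j=2^{-j}$, $r_1=1$ and $\omega_1\equiv1/2$. Given $r_j$ and $\omega_j\le1-\e_j$, choose $\phi_j$ as in \eqref{bump} with $r=r_j$ and $\eta=\e_j$. Then choose $r_{j+1}\in(0,r_j/2)$ so small that
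\[
\operatorname{supp}\phi_j\subset S_j:=\{r_{j+1}<d\le r_j\},
\]
and that $\omega_{j+1}:=\omega_j+\e_{j+1}\one_{\{d\le r_{j+1}\}}$ satisfies
\[
\Q(U_{\omega_{j+1}})\le\Q(U_{\omega_j})+\e_j .
\]
This is possible by \eqref{cont}. The functions $\omega_j$ increase to a function $\omega$, which equals $1-\e_j$ on $S_j$.

The sequence $\{U_{\omega_j}\}$ is increasing and bounded in $\X$. By Lemma \ref{lem:stab}, its limit is a weak solution of \eqref{P} for $f_1$. It has finite energy by Hardy's inequality.

\medskip\noindent\emph{Step 3: criticality.} Define
\[
h:=1+\sum_{j\ge1}j\,\e_j\,b\,\phi_j^{p-1}.
\]
The sum is locally finite. By H\"older's inequality and \eqref{hardy}, for $v\in\X^+$,
\[
\int b\,\phi_j^{p-1}v\le\Big(\int_{S_j}b\,v^p\,dx\Big)^{1/p}\le\e_j^{-1/p}\,\Q_{\omega b}(v)^{1/p}.
\]
Since $\sum_j j\e_j^{1-1/p}<\infty$, we obtain
\[
\int hv\le C\,\Q_{\omega b}(v)^{1/p}\le\Q_{\omega b}(v)+C' .
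\]
So $f_1$ and $f_2$ satisfy $(G_0)$ with $w=0$. On the other hand,
\begin{equation}\label{small}
\Q_{\omega b}(\phi_j)\le(1+\e_j)-(1-\e_j)=2\e_j ,
\end{equation}
while $\|\phi_j\|\ge1$ and the supports of the $\phi_j$ leave every compact subset of $\Omega$. By Lemma \ref{lem:infty}, neither $f_1$ nor $f_2$ is subcritical.

\medskip\noindent\emph{Step 4: nonexistence.} Suppose that $u$ is a weak solution for $f_2$. By \eqref{picone1} and \eqref{small},
\[
\int h\,u^{1-p}\phi_j^p\le\Q_{\omega b}(\phi_j)\le2\e_j .
\]
Consider the probability measure $d\nu_j=b\,\phi_j^p\,dx$. From the definition of $h$, Jensen's inequality and Hardy's inequality, we get
\[
\frac2j\ge\int\Big(\frac u{\phi_j}\Big)^{1-p}d\nu_j\ge\Big(\int\Big(\frac u{\phi_j}\Big)^pd\nu_j\Big)^{-\frac{p-1}p}\ge\Q(u)^{-\frac{p-1}p}>0 .
\]
This is impossible for large $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLM} B.~Abdellaoui, K.~Biroud, E.-H.~Laamri, L.~Montoro, \emph{Existence and nonexistence results for a mixed local--nonlocal operator with a Hardy potential}, arXiv:2611.34048.

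\bibitem{AH} W.~Allegretto, Y.\,X.~Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998), 819--830.

\bibitem{AC} C.\,A.~Antonini, M.~Cozzi, \emph{Global gradient regularity and a Hopf lemma for quasilinear operators of mixed local-nonlocal type}, arXiv:2308.06075.

\bibitem{BMV1} S.~Biagi, D.~Mugnai, E.~Vecchi, \emph{A Brezis-Oswald approach for mixed local and nonlocal operators}, Commun. Contemp. Math. 26 (2024); arXiv:2103.11382.

\bibitem{BMV2} S.~Biagi, D.~Mugnai, E.~Vecchi, \emph{Necessary condition in a Brezis--Oswald-type problem for mixed local and nonlocal operators}, Appl. Math. Lett. 132 (2022), 108177.

\bibitem{BoMu} L.~Boccardo, F.~Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{BoOr} L.~Boccardo, L.~Orsina, \emph{Semilinear elliptic equations with singular nonlinearities}, Calc. Var. Partial Differential Equations 37 (2010), 363--380.

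\bibitem{BF} L.~Brasco, G.~Franzina, \emph{Convexity properties of Dirichlet integrals and Picone-type inequalities}, Kodai Math. J. 37 (2014), 769--799.

\bibitem{BB} H.~Brezis, F.\,E.~Browder, \emph{A property of Sobolev spaces}, Comm. Partial Differential Equations 4 (1979), 1077--1083.

\bibitem{BO} H.~Brezis, L.~Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. 10 (1986), 55--64.

\bibitem{CV} D.\,T.~Cao, I.\,E.~Verbitsky, \emph{Finite energy solutions of quasilinear elliptic equations with sub-natural growth terms}, arXiv:1409.4013.

\bibitem{DS} J.\,I.~D\'iaz, J.\,E.~Sa\'a, \emph{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 521--524.

\bibitem{DO} R.~Durastanti, F.~Oliva, \emph{Comparison principle for elliptic equations with mixed singular nonlinearities}, Potential Anal. 57 (2022); arXiv:1912.08261.

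\bibitem{Ga} P.~Garain, \emph{Some qualitative and quantitative properties of weak solutions to mixed anisotropic and nonlocal quasilinear elliptic and doubly nonlinear parabolic equations}, arXiv:2407.17928.

\bibitem{GU} P.~Garain, A.~Ukhlov, \emph{Mixed local and nonlocal Sobolev inequalities with extremal and associated quasilinear singular elliptic problems}, arXiv:2106.04458.

\bibitem{GKV} S.~Ghosh, V.~Kumar, A.\,P.~Verma, \emph{Mixed local--nonlocal problems with Hardy potential and singular nonlinearity}, arXiv:2611.39695.

\bibitem{Go} A.~Gouasmia, \emph{Uniqueness results for mixed local and nonlocal equations with singular nonlinearities and source terms}, arXiv:2411.01026.

\bibitem{IM} A.~Iannizzotto, D.~Mugnai, \emph{Optimal solvability for the fractional $p$-Laplacian with Dirichlet conditions}, arXiv:2206.08685.

\bibitem{MMP} M.~Marcus, V.\,J.~Mizel, Y.~Pinchover, \emph{On the best constant for Hardy's inequality in $\R^n$}, Trans. Amer. Math. Soc. 350 (1998), 3237--3255.

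\bibitem{Mo} S.~Mosconi, \emph{A non-smooth Brezis-Oswald uniqueness result}, Open Math. 21 (2023); arXiv:2212.07353.

\bibitem{PT} Y.~Pinchover, K.~Tintarev, \emph{Ground state alternative for $p$-Laplacian with potential term}, Calc. Var. Partial Differential Equations 28 (2007), 179--201.

\bibitem{SV} A.~Seesanea, I.\,E.~Verbitsky, \emph{Finite energy solutions to inhomogeneous nonlinear elliptic equations with sub-natural growth terms}, arXiv:1709.02048.

\bibitem{SZ} Y.~Sun, D.~Zhang, \emph{The role of the power 3 for elliptic equations with negative exponents}, Calc. Var. Partial Differential Equations 49 (2014), 909--922.

\end{thebibliography}

\end{document}
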